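\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.00in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\title{Nonvanishing Elements and the Generalized Fitting Subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group, and let $x$ be an element at which no irreducible character of $G$ vanishes. Dolfi, Navarro, Pacifici, Sanus and Tiep conjectured that $x$ lies in the generalized Fitting subgroup $F^*(G)$ if its order is odd. We prove this conjecture. With no hypothesis on the order of $x$, we show that its image in $G/F^*(G)$ is a $2$-element.
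\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a finite group with Fitting subgroup $F(G)$ and generalized Fitting subgroup $F^*(G)$. An element $x\in G$ is \emph{nonvanishing} if
\[
 \chi(x)\ne0\qquad\text{for every }\chi\in\Irr(G).
\]
For solvable $G$, Isaacs, Navarro and Wolf \cite{INW1999} proved that the image of such an element in $G/F(G)$ is a $2$-element. Their conjecture that this image is trivial was recently proved by Yan and Zhang \cite{YanZhang2026} and by Rossi \cite{Rossi2026}. For arbitrary $G$, Dolfi, Navarro, Pacifici, Sanus and Tiep \cite{DNPST2010} proved that nonvanishing elements of order prime to $6$ lie in $F(G)$. The prime $3$ has to be excluded, since the $3$-cycles of $A_7$ are nonvanishing. They conjectured that
\[
 x\text{ is nonvanishing of odd order}
 \quad\Longrightarrow\quad
 x\in F^*(G);
\]
see also the survey \cite{DPS2018}. Elements of even order do not satisfy this implication in general; see \cite{DNPST2010} and the introduction to \cite{Wolf2020}.

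We prove the conjecture in a form that applies to elements of every order. Write $x_\ell$ for the $\ell$-part of $x$. Theorem~\ref{thm:main} states that, for every odd prime $\ell$,
\[
 x_\ell\notin F^*(G)
 \quad\Longrightarrow\quad
 \text{some }\chi\in\Irr(G)\text{ vanishes on the whole coset }xF(G).
\]
Hence every nonvanishing element is a $2$-element modulo $F^*(G)$. This extends the theorem of \cite{INW1999} to all finite groups. It also strengthens the theorem of \cite{DNPST2010}: we have $x_\ell\in F(G)$ for every $\ell\ge5$, whatever the order of the nonvanishing element $x$.

The obstacle at the prime $3$ is that many alternating groups have no character of $3$-defect zero. When such a group acts on its natural module over a small field, every vector is fixed by a $3$-cycle. The usual way of producing a zero, by inducing from a subgroup that misses the class of $x$, is then unavailable.

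We get around this with a construction resembling one in Hou's work on coprime actions \cite{Hou2026}. Hou obtains a zero of an induced character of a wreath product from an $\F_p$-valued function on the index set, whose fibres are arranged by solving a Diophantine equation. Here the function defines the inducing character, and its fibres are required to have the sizes of $3$-core partitions. The stabilizer then has a character of $3$-defect zero even though the alternating group has none. As in the descent in \cite{Hou2026}, the induction carries a stronger vanishing statement than the one finally needed. In our case it is vanishing on a coset, and it lets us replace a nonabelian chief factor by the base group of a wreath product $C_2\wr H$.

The reduction to a chief factor and the use of blocks of defect zero follow \cite{INW1999,DNPST2010}. The counting of eigenvectors in Section~3 is the standard method for finding regular orbits, applied to alternating groups in \cite{FOS2016}. The proof depends on the classification of finite simple groups.

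Section~2 constructs the partitions and the resulting zeros. Section~3 deals with all other modules for alternating groups. Section~4 proves the main theorem and its consequences.

\section{Zeros from partitions}
The zeros in this section come from a function $\{1,\ldots,n\}\to\F_p$ whose fibres have prescribed sizes.

Let $\omega$ be a primitive cube root of unity, and let $\Nm$ and $\Tr$ be the norm and trace on $\Z[\omega]$. Call $c\ge0$ a \emph{core number} if it is the size of a $3$-core partition. By \cite{GranvilleOno1996}, this holds exactly when $3c+1$ is a norm. The core numbers up to $40$ are
\[
 0,1,2,4,5,6,8,9,10,12,14,16,17,20,21,22,24,25,26,30,32,33,34,36,37,40.
\]
Call $n\ge5$ \emph{exceptional} if it is not a core number. Thus an exceptional $n$ is one of $7,11,13,15$ or is at least $18$.

Let $w(n)$ be the least $w\ge0$ such that $n-3w$ is a core number. The group $S_n$ has a $3$-block with a Sylow $3$-subgroup of $S_{3w(n)}$ as defect group \cite[6.2.45]{JamesKerber1981}, and hence so does $A_n$. In particular, $A_c$ has a character of $3$-defect zero for every core number $c$.

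\begin{lemma}\label{lem:weight}
We have $w(7)=1$, and $w(n)\le n/9$ for $n\ge9$.
\end{lemma}

\begin{proof}
For $n\le40$ this follows from the list. Let $n\ge41$, and put $y=\lfloor\sqrt{n-5}\rfloor\ge6$. The integers $3y^2+1$, $3y^2+4$ and $3y^2+16$ are norms, so $y^2$, $y^2+1$ and $y^2+5$ are core numbers. They are at most $n$ and represent all residues modulo $3$. Since $n\le y^2+2y+5\le 3y^2/2$, we get $3w(n)\le n-y^2\le n/3$.
\end{proof}

\begin{proposition}\label{prop:partition}
Let $n$ be exceptional and let $p$ be a prime. There is a nonconstant function
\[
 s:\{1,\ldots,n\}\longrightarrow\F_p,\qquad \sum_i s(i)=0,
\]
such that the size of every fibre is a core number and no three nonempty fibres have the same size.
\end{proposition}

\begin{proof}
By Liouville's formula \cite[Chapter~17]{Williams2011}, the number of solutions of $m=\Nm(\beta)+\Nm(\gamma)$ in $\Z[\omega]$, for $m\ge1$, is
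\[
 r(m)=12\sum_{d\mid m,\ 3\nmid d}d.
\]
Every norm is $0$ or $1$ modulo $3$. Applying the formula to $3m+2$, we recover the known fact that every $m\ge0$ is a sum of two core numbers. For $m=n$ both summands are positive, because $n$ is exceptional.

Suppose that $p\nmid n$. Write $n=a+b$ with core numbers $a,b$. Let $s$ take the value $b$ on $a$ points and the value $-a$ on the other $b$ points.

Suppose that $p=2$ divides $n$. In a representation of $3n+2$ the two norms have the same parity. Since $2$ is inert in $\Z[\omega]$, the number of representations with even norms is $r((3n+2)/4)$, or zero if $4\nmid 3n+2$. This is less than $r(3n+2)$. Hence $n=a+b$ with even core numbers $a,b$. Let $s$ be the indicator function of a set of size $a$.

Suppose that $p\ge5$ divides $n$. Write $n-2=a+b$ with core numbers $a,b$, and let $s$ be $0$ on $a$ points and $1$ on $b$ points. If $p\nmid ab$, give both remaining points the value $-b/2$, which is neither $0$ nor $1$. The fibres have sizes $a,b,2$, and these are not all equal since $n\ne6$. Otherwise we may assume that $p\mid b$. Then $a\equiv-2\pmod p$, so neither $a$ nor $b$ is $1$. Give the remaining points the values $2$ and $-2$.

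Finally, suppose that $p=3$ divides $n$, and put $\vartheta=\sqrt{-3}$. Choose $u\in\{1,2\}$ such that the positive integer $m=(n+1-u^2)/3$ is not $1$ modulo $3$, and write $m=\Nm(\beta)+\Nm(\gamma)$. The two norms are congruent modulo $3$. After changing the sign of $\gamma$ if necessary, we have $\beta\equiv\gamma\pmod\vartheta$. For $j=0,1,2$ put
\[
 \alpha_j=u+\vartheta(\omega^j\beta+\omega^{-j}\gamma).
\]
Expanding the norm gives
\[
 \Nm(\alpha_j)=n+1+\Tr(\omega^j\kappa),
 \qquad
 \kappa=u\vartheta(\beta-\bar\gamma)+3\bar\beta\gamma\in3\Z[\omega].
\]
We are free to replace $\beta$ by $\omega\beta$ or $\omega^2\beta$. If $\kappa$ were zero for all three choices, then $\beta=\gamma=0$, contrary to $m>0$. So we may assume that $\kappa\ne0$. The three norms $\Nm(\alpha_j)$ are then not all equal. They have sum $3n+3$, are $1$ modulo $3$, and are congruent to one another modulo $9$. Hence
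\[
 c_j=\frac{\Nm(\alpha_j)-1}{3}
\]
are core numbers with sum $n$, congruent modulo $3$ and not all equal. Let $s$ take the value $j$ on $c_j$ points. Its sum is $c_1+2c_2\equiv0\pmod3$, and it is nonconstant since $n$ is not a core number.
\end{proof}

For example, we may use $7=2+5$ for every $p\ne7$, and $18=2+16$ for $p=2$. For $n=15$ and $p=3$, the choice $u=1$, $\beta=1$, $\gamma=-2$ gives $15=1+4+10$.

Over a given field, let $P$ be the permutation module of $A_n$, and let $\Sigma\le P$ consist of the functions with sum zero. The \emph{natural module} is the quotient of $\Sigma$ by the constant functions that it contains. It is absolutely irreducible for $n\ge7$, and we also regard it as a module for the covering groups of $A_n$.

For the rest of this section, let $G$ be a finite group with a unique minimal normal subgroup $V$, and assume that $V$ is an elementary abelian $p$-group. Let $L_1,\ldots,L_k$ be a conjugacy class of components of $G/V$. Assume that they act nontrivially on $V$ and that $L_i/Z(L_i)\cong A_n$, with $n$ exceptional. Define normal subgroups $N,K,M$ of $G$ by
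\begin{equation}\label{eq:setting}
 N/V=E=L_1\cdots L_k,\qquad K/V=C_{G/V}(E),\qquad M=NK.
\end{equation}
Thus $M/K\cong A_n^k$.

Write $\widehat V=\Irr(V)$ additively. It is a semisimple $\F_pE$-module. Choose a simple submodule $W_j$ in each homogeneous component, and let $\F_{(j)}=\operatorname{End}_E(W_j)$. Then
\begin{equation}\label{eq:tensor}
 W_j=W_{1j}\otimes\cdots\otimes W_{kj}
\end{equation}
over the field $\F_{(j)}$, where $W_{ij}$ is an absolutely irreducible $\F_{(j)}L_i$-module. Note that $A_n$ acts on the set of lines of $W_{ij}$.

\begin{lemma}\label{lem:lines}
Choose nonzero vectors $v_{ij}\in W_{ij}$, and let
\[
 \lambda=\sum_j v_{1j}\otimes\cdots\otimes v_{kj}\in\widehat V.
\]
If $g\in M$ fixes $\lambda$, then the $i$th coordinate of $gK\in A_n^k$ stabilizes the line $\F_{(j)}v_{ij}$ for all $i$ and $j$.
\end{lemma}

\begin{proof}
Write $g=eh^{-1}$ with $e\in N$ and $h\in K$, and let $\lambda_j$ be the $j$th summand of $\lambda$. The element $h$ acts as an $E$-automorphism of $\widehat V$, so it preserves each homogeneous component. Hence $\lambda_j^h=\lambda_j^e\in W_j$. The simple modules $W_j^h$ and $W_j$ therefore coincide, and $h$ acts on $W_j$ as an element of $\F_{(j)}$. Thus $e$ stabilizes the line through the pure tensor $\lambda_j$, and so it stabilizes the line through each factor.
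\end{proof}

Let $K\lhd J$ and let $\xi\in\Irr(J)$ lie over $\psi\in\Irr(K)$. We say that $\xi$ has \emph{defect zero over $K$} if $(\xi(1)/\psi(1))_3=|J:K|_3$. Such a character is afforded by a relatively $K$-projective $3$-adic lattice \cite{KulshammerRobinson1987}. By Green's theorem on zeros of characters, it vanishes at every $g\in J$ with $g_3\notin K$.

\begin{theorem}\label{thm:natural}
In the situation of \eqref{eq:setting} and \eqref{eq:tensor}, assume that every $W_{ij}$ is trivial or natural. Then there exists $\chi\in\Irr(G)$ such that
\[
 \chi(g)=0\qquad\text{whenever }g_3\in M\setminus K.
\]
\end{theorem}

\begin{proof}
By hypothesis, $\F_{(j)}=\F_p$ and $W_j$ is the tensor product of the natural modules of the factors indexed by some set $I_j$. Since $C_V(N)=1$, no $I_j$ is empty. Every $i$ belongs to some $I_j$.

Let $U=N\cap K$, so that $U/V=Z(E)$ and $N/U\cong A_n^k$. Then $V\le Z(U)$ and $[U,N]\le V$. It follows that commutators and $p$th powers of elements of $U$ lie in $C_U(N)$. This subgroup is normal in $G$ and meets $V$ trivially, so it is trivial. Thus $U$ is elementary abelian.

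We first construct a character of $U$. By Shapiro's lemma, the sequence $0\to\F_p\to P\to\Sigma^*\to0$ gives an exact sequence
\[
 0=H^1(A_{n-1},\F_p)\longrightarrow H^1(A_n,\Sigma^*)\longrightarrow
 H^2(A_n,\F_p)\xrightarrow{\ \mathrm{res}\ }H^2(A_{n-1},\F_p).
\]
The restriction map is injective, because neither $2.A_n$ nor $3.A_7$ splits over a point stabilizer. Hence $H^1(A_n,\Sigma^*)=0$. Let $\Sigma_j$ be the $A_n^k$-module $\bigotimes_{i\in I_j}\Sigma$. The K\"unneth formula gives $H^1(A_n^k,\Sigma_j^*)=0$. Since the kernel of the restriction map $\widehat U\to\widehat V$ is a trivial module, the surjection $\Sigma_j\to W_j$ lifts to a homomorphism
\[
 \sigma_j:\Sigma_j\longrightarrow\widehat U.
\]
Take $s\in\Sigma$ from Proposition~\ref{prop:partition}, and put
\[
 \mu=\sum_j\sigma_j(s\otimes\cdots\otimes s)\in\widehat U,
 \qquad T=M_\mu.
\]

Let $Y\le A_n$ be the product of the alternating groups on the fibres of $s$. Let $Y^+\le A_n$ be the stabilizer of the line spanned by $s$ in the natural module. An element of $Y^+$ sends $s$ to $\alpha s+\beta$ for some constants $\alpha\ne0$ and $\beta$, so it permutes the fibres. As no three of them have the same size, $Y$ is normal in $Y^+$ of index prime to $3$. Let $B/U=Y^k\le N/U$. Then $B\le T$, and Lemma~\ref{lem:lines}, applied to $\mu_V$, embeds $T/K_\mu$ in $(Y^+)^k$. Therefore
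\begin{equation}\label{eq:index}
 BK_\mu\lhd T,\qquad BK_\mu/K_\mu\cong Y^k,\qquad 3\nmid|T:BK_\mu|.
\end{equation}

Next suppose that $p=2$. Let $t$ be a double transposition in the $i$th factor of $N/U$, supported in a single fibre, and let $\tilde t\in N$ be a lift of $t$. We claim that
\begin{equation}\label{eq:square}
 \mu(\tilde t^{\,2})=1.
\end{equation}
Let $\widehat U_t$ be the group of $t$-fixed characters of $U$. The homomorphism $\epsilon(\nu)=\nu(\tilde t^{\,2})$ on $\widehat U_t$ does not depend on the lift. It is therefore invariant under $C=C_{N/U}(t)$. It is also trivial on $[\widehat U,t]$, since $t$ fixes $\tilde t^{\,2}$. So it suffices to show that each summand of $\mu$ lies in
\[
 [\widehat U,t]+[\widehat U_t,C].
\]
If $i\notin I_j$, then the image of $\sigma_j$ is fixed by $t$ and equals its commutator with another factor of $N/U$, because $\Sigma=[\Sigma,A_n]$. If $i\in I_j$, write $s=s'+s''$ in the $i$th tensor factor, where $s'$ is supported on the four points moved by $t$ and $s''$ is supported on the others. Since $s$ is constant on these four points, $s'\in[\Sigma,t]$. The functions with sum zero on the other $n-4\ge3$ points form a $t$-fixed module that equals its commutator with $A_{n-4}$, and this module contains $s''$. This proves \eqref{eq:square}.

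Now let $p$ be arbitrary, and work in $T/\ker\mu$. The image $Z$ of $U$ is central of order $p$. Let $X$ run over the fibres of size at least $4$ in each of the $k$ coordinates. All other fibres have size at most $2$. Let $B_X/Z=\Alt(X)$, and let $R_X$ be the derived subgroup of $B_X$. Modulo $Z$, the group $B_X$ commutes with $K_\mu$ and with $B_{X'}$ for $X'\ne X$. By the three subgroups lemma, $R_X$ commutes with these groups.

The group $R_X\cap Z$ is a quotient of the Schur multiplier of $\Alt(X)$. For $p=2$ it is trivial by \eqref{eq:square}, since double transpositions lift to elements of order $4$ in the nonsplit double cover. As $|X|\ne7$, the only remaining way for it to be nontrivial is that $p=3$ and $R_X\cong3.A_6$. Choose $\delta_X\in\Irr(R_XZ\mid\mu)$ as follows.
\begin{itemize}
\item If $|X|=4$, then $R_X\cong C_2\times C_2$. Let $\delta_X$ be linear and nontrivial on $R_X$.
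\item If $R_X\cong\Alt(X)$, let $\delta_X$ restrict to a character of $R_X$ of $3$-defect zero. This is possible because $|X|$ is a core number.
\item If $R_X\cong3.A_6$, let $\delta_X$ be the faithful character of degree $9$ lying over $\mu$.
\end{itemize}

Let $\psi_0\in\Irr(K_\mu\mid\mu)$. The product of $\psi_0$ and the $\delta_X$ is an irreducible character of the central product $R=K_\mu\prod_XR_X$. The subgroup $R$ is normal in $BK_\mu$, and the quotient has one factor $A_4/A_4'$ for each $X$ of size $4$. An element with nontrivial image in that factor moves $\delta_X$. Hence the product character induces irreducibly to $BK_\mu$, and the induced character has defect zero over $K_\mu$. By \eqref{eq:index}, so does any $\tau\in\Irr(T)$ lying above it.

By the Clifford correspondence, $\theta=\tau^M$ and $\psi=\psi_0^K$ are irreducible. Moreover, $\theta$ lies over $\psi$, and
\[
 \Bigl(\frac{\theta(1)}{\psi(1)}\Bigr)_3
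 =\frac{|M:T|_3\,|T:K_\mu|_3}{|K:K_\mu|_3}
 =|M:K|_3.
\]
Let $\chi\in\Irr(G\mid\theta)$, and suppose that $g_3\in M\setminus K$. Then $M$ has index prime to $3$ in $M\langle g\rangle$. Every irreducible constituent of $\chi_{M\langle g\rangle}$ lies over a $G$-conjugate of $\theta$, and so has defect zero over $K$. Thus $\chi(g)=0$.
\end{proof}

\section{Lines moved by elements of small support}
For the remaining modules of $A_n$ and its covers, we find a line that is moved by every relevant $3$-element.

\begin{lemma}\label{lem:disjoint}
Let $n\ge8$, and let $W$ be an irreducible module for $A_n$ that is neither trivial nor natural. If $1\ne g\in A_n$ and the $3$-cycle $t$ have disjoint supports, then
\[
 (g-1)(t-1)W\ne0.
\]
\end{lemma}

\begin{proof}
Suppose not, and take $t=(1,2,3)$. The simple group $J=\Alt\{4,\ldots,n\}$ acts on $[W,t]$ with $g$ in the kernel, so it acts trivially. The corresponding statement then holds for every $3$-cycle.

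Let $0\ne v\in[W,t]$. For $h\in A_n$, the vector $hv$ depends only on the images of $1,2,3$ under $h$. Since $J$ and the cycles $(i,4,5)$ with $i\le3$ generate $A_n$, we may assume that
\[
 v'=(3,4,5)v-v\ne0.
\]
For every $m\ge5$ we have $v'=(3,4,m)v-v$, so $v'$ is fixed by the pointwise stabilizer of $\{3,4,m\}$. Hence it is fixed by the pointwise stabilizer of $\{3,4\}$. We may therefore define $v_{ij}=hv'$ for any $h\in A_n$ with $h(3)=i$ and $h(4)=j$.

The element $(3,4)(5,6)$ sends $v'$ to $-v'$, and the three images of $v'$ under $\langle(3,4,5)\rangle$ have sum zero. Thus
\[
 v_{ji}=-v_{ij},\qquad v_{ij}+v_{jl}+v_{li}=0
\]
for all distinct $i,j,l$. If $e_1,\ldots,e_n$ is the standard basis of $P$, then $e_i-e_j\mapsto v_{ij}$ defines a nonzero homomorphism $\Sigma\to W$. So $W$ is natural, a contradiction.
\end{proof}

Let $\rho(m)$ be the least dimension of a nontrivial irreducible projective representation of $A_m$ over any field. By \cite[Proposition~5.3.7]{KleidmanLiebeck1990},
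\[
 \rho(7)=3,\qquad \rho(8)=4,\qquad \rho(m)\ge m-2\quad(m\ge9).
\]

\begin{lemma}\label{lem:codim}
Let $n\ge11$, and let $W$ be an absolutely irreducible module of dimension $d$ for $2.A_n$ that is neither trivial nor natural. Let $y$ be the lift of order $3$ of a product of $a\ge1$ disjoint $3$-cycles, where $n-4a\ge7$. Let $\nu$ be the least codimension of an eigenspace of $y$.
\begin{enumerate}
\item In characteristic $2$, we have $\nu\ge a\rho(n-3a)$. If $a=1$, then the fixed space has codimension at least $2\rho(n-3)$, and the other eigenspaces have codimension at least $d/2$.
\item In odd characteristic, if the centre acts trivially, then $\nu\ge2a\rho(n-4a)$.
\item If the centre acts nontrivially, then $\nu\ge d/2\ge a\rho(n-4a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the field is algebraically closed. Let $t_1,\ldots,t_a$ be the $3$-cycles of $y$.

In characteristic $2$ the centre acts trivially. Decompose $W$ into weight spaces for $\langle t_1,\ldots,t_a\rangle$, and identify the weights with $\F_3^a$. By Lemma~\ref{lem:disjoint}, the perfect group $A_{n-3a}$ acts nontrivially on the weight space of some nonzero weight. That space has dimension at least $\rho(n-3a)$. The normalizer of $\langle t_1,\ldots,t_a\rangle$ induces all signed permutations on $\F_3^a$, so the orbit of this weight has at least $2a$ members. Changing the sign of the first nonzero coordinate is an involution on the orbit that changes the value at $y$. Hence at least $a$ members of the orbit differ at $y$ from any given scalar. For $a=1$, the two nonzero weights have weight spaces of equal dimension. This proves (1).

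For (2) and (3), enlarge the supports of the $t_i$ to disjoint sets of size $4$. Let $Q_i$ be the Klein four-group on the $i$th set, and let $Q=Q_1\times\cdots\times Q_a$. It commutes with the group $A_{n-4a}$ on the remaining points.

In case (2), Lemma~\ref{lem:disjoint} gives a nontrivial character of $Q$ whose weight space has dimension at least $\rho(n-4a)$. Its orbit under $A_4\wr S_a$ has at least $3a$ members, and $y$ permutes them in cycles of length $3$. An eigenspace of $y$ on the sum of these weight spaces has at most one third of its dimension. This proves (2).

In case (3), the preimage of $Q$ is a central product of $a$ quaternion groups, and it commutes with $2.A_{n-4a}$. Hence $d\ge2^a\rho(n-4a)\ge2a\rho(n-4a)$. Let $y'$ be the conjugate of $y$ by a nonidentity element of $Q_1$. Then $\langle y,y'\rangle$ contains the preimage of $Q_1$, which stabilizes no line. So an eigenspace of $y$ meets the corresponding eigenspace of $y'$ trivially, and $\nu\ge d/2$.
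\end{proof}

\begin{theorem}\label{thm:line}
Let $n$ be exceptional, and let $L$ be a perfect central extension of $A_n$. Let $W$ be an absolutely irreducible $\F_qL$-module that is neither trivial nor natural. Then $W$ has a line whose stabilizer in $A_n$ contains no nonidentity $3$-element moving at most $3w(n)$ points.
\end{theorem}

\begin{proof}
It suffices to consider elements of order $3$. Let $d=\dim W$.

Suppose first that $n\ge11$. Let $N_a$ be the number of subgroups of $A_n$ generated by a product of $a$ disjoint $3$-cycles. Let $\pi_a$ be the proportion of nonzero vectors of $W$ that are eigenvectors for a lift of such an element. By Lemma~\ref{lem:weight}, it is enough to prove that
\begin{equation}\label{eq:count}
 \sum_{1\le a\le n/9}N_a\pi_a<1.
\end{equation}
An eigenspace of codimension $\nu$ contributes less than $q^{-\nu}$ to $\pi_a$. There are at most three eigenspaces, and if $q\le3$ there is only the fixed space of the lift of order $3$.

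If $n=11$, then $d\ge9$. By Lemma~\ref{lem:codim}, every eigenspace has codimension at least $5$, and at least $8$ if $q=2$. Hence $\pi_1<1/243$, while $N_1=165$. If $n=13$, the corresponding bounds are $7$ and $16$. Hence $\pi_1<1/729$, while $N_1=286$.

Let $n\ge15$. We claim that
\[
 \pi_a\le2^{-a(n-3a-2)}.
\]
For even $q$ this follows from Lemma~\ref{lem:codim}(1). For odd $q$, parts (2) and (3) give $\pi_a\le3^{-a(n-4a-3)}$. This is enough, since $3^2>2^3$ and $n\ge6a+5$. For $n=15$ we obtain $N_1\pi_1\le455/1024$. For $n\ge18$ we obtain $N_1\pi_1\le\binom n3 2^{5-n}<0.1$, and
\[
 N_a\pi_a\le\frac{\xi^a}{2\,a!},
 \qquad
 \xi=\frac{n(n-1)(n-2)}{3}\,2^{2-2n/3}.
\]
Here $\xi<1.6$, so the term with $a=2$ is less than $0.64$. Terms with $a\ge3$ occur only for $n\ge27$, where $\xi<0.1$, and their sum is less than $0.01$. This proves \eqref{eq:count}.

Now let $n=7$, so that only the $35$ subgroups generated by $3$-cycles have to be avoided. A $7$-cycle and a $3$-cycle always generate $A_7$. So if an element of order $7$ in $L$ fixes a nonzero vector, that vector spans the required line. We may assume that it fixes none. Then the characteristic is not $7$, and $3\mid d$ because this element is conjugate to its square.

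Put $z=q^{d/3}$. Since three $3$-cycles generate $A_7$, every eigenspace of a lift of a $3$-cycle has dimension at most $2d/3$. Such a lift therefore has at most $(z^2-1)+(z-1)$ eigenvectors, and
\[
 35(z^2+z-2)<z^3-1\qquad\text{for }z\ge36.
\]
By the tables in \cite{Atlas1985,JLPW1995}, apart from natural modules, the only cases with $3\mid d$ and $z\le35$ are faithful modules for $3.A_7$ with $(d,q)=(3,25)$ or $(6,4)$. The Sylow $3$-subgroups of $3.A_7$ are extraspecial, so a lift of a $3$-cycle is conjugate to its multiples by the central elements. Its eigenspaces thus have dimension at most $d/3$. Since $105(z-1)<z^3-1$ for $z=25$ and $z=16$, the required line exists.
\end{proof}

\section{Nonvanishing and chief factors}
We repeatedly use the following consequence of the Clifford correspondence. If $N\lhd G$ and $g$ fixes no $G$-conjugate of $\theta\in\Irr(N)$, then every character in $\Irr(G\mid\theta)$ vanishes at $g$.

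\subsection{Simple groups}
A statement of the following kind is a main step in \cite{DNPST2010}. We include a proof.

\begin{lemma}\label{lem:outer}
Let $S$ be a nonabelian simple group, and let $\alpha\in\Out(S)$ have odd prime order $\ell$. Then some $\Out(S)$-orbit on $\Irr(S)$ contains no character fixed by $\alpha$.
\end{lemma}

\begin{proof}
The group $S$ is of Lie type. Let $O=\Out(S)$, and let $D\lhd O$ be the group of diagonal outer automorphisms. For the structure of $O$, see \cite[Theorem~2.5.12]{GLS1998}.

Every outer automorphism of $S$ moves a conjugacy class \cite[Theorem~C]{FeitSeitz1989}, and hence an irreducible character. This proves the lemma when $\langle\alpha\rangle\lhd O$. In particular, it covers the case $\alpha\in D$, as well as the Suzuki groups, the Ree groups and ${}^3D_4(q)$.

If $S=D_4(q)$, then $S$ has three unipotent characters that $O$ permutes naturally through its quotient $S_3$ of graph automorphisms \cite[Theorem~2.5]{Malle2008}. This proves the lemma when $\alpha$ has nontrivial image in that quotient.

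In all other cases,
\[
 D\langle\alpha\rangle=D\langle\phi\rangle\lhd O,
\]
where $\phi$ is a field automorphism of order $\ell$. Let $S$ be defined over $\F_q$, with $q=q_0^\ell$. Let $\zeta$ generate $\F_q^\times$, let $\beta$ be the highest root, and put $h=h_\beta(\zeta)\in S$. We may choose $\phi$ so that $h^\phi=h^{q_0}$. The eigenvalues of $h$ on the Lie algebra have the form $\zeta^j$ with $|j|\le2$, while $h^\phi$ has the eigenvalue $\zeta^{2q_0}$. Since $2<2q_0<q-3$, the elements $h$ and $h^\phi$ are not conjugate under inner-diagonal automorphisms.

Thus $\phi$ acts nontrivially on the space of $D$-invariant class functions, and so it moves the $D$-orbit of some $\sigma\in\Irr(S)$. The stabilizer of $\sigma$ in $D\langle\alpha\rangle$ lies in $D$. By normality, the same holds for every $O$-conjugate of $\sigma$.
\end{proof}

\begin{proposition}\label{prop:socle}
Let $M=S^k$ be a nonabelian minimal normal subgroup of $G$, with $S$ simple and $C_G(M)=1$. Let $x\in G$ be nonvanishing, and suppose that $1\ne x_\ell\in M$ for an odd prime $\ell$. Then $\ell=3$ and $S\cong A_n$ with $n$ exceptional. Moreover, each coordinate of $x_3$ moves at most $3w(n)$ points.
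\end{proposition}

\begin{proof}
Let $b$ be an $\ell$-block of $S$ with defect group $D$, and let $B$ be a block of $G$ covering $b\otimes\cdots\otimes b$. Since $x$ is nonvanishing, $x_\ell$ lies in a defect group of $B$ \cite[Corollary~5.9]{Navarro1998}. Such a group meets $M$ in a $G$-conjugate of $D^k$ \cite[Theorem~9.26]{Navarro1998}. Hence every coordinate of $x_\ell$ lies in an $\Aut(S)$-conjugate of $D$.

In particular, $S$ has no $\ell$-block of defect zero. By \cite[Corollary~2]{GranvilleOno1996}, we have $\ell=3$, and $S$ is $\mathrm{Suz}$, $\mathrm{Co}_3$, or $A_n$ with $n$ exceptional. For $A_n$, the bound on the supports follows by taking $D$ to be a Sylow $3$-subgroup of $S_{3w(n)}$. It remains to exclude the two sporadic groups, for which we use \cite{Atlas1985}.

The group $\mathrm{Suz}$ has local subgroups $3.U_4(3).2$ and $(3^2{:}4\times A_6).2$. Both $U_4(3)$ and $A_6$ have characters of $3$-defect zero. By Brauer's first main theorem, $\mathrm{Suz}$ has a defect group of order $3$ generated by an element of class $3A$, and one of order $9$ whose nonidentity elements lie in $3C$. These classes are not fused in $\Aut(S)$, so $x_3=1$, a contradiction.

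In the same way, the subgroup $S_3\times L_2(8){:}3$ of $\mathrm{Co}_3$ gives a defect group of order $3$ generated by an element of class $3C$. So the nonidentity coordinates of $x_3$ lie in $3C$. The character $\sigma\in\Irr(\mathrm{Co}_3)$ of degree $26082$ vanishes on every element whose $3$-part lies in $3C$. Since $\Out(S)=1$, we have $G\le S\wr S_k$. The character $\sigma\times\cdots\times\sigma$ has an extension to $G$ whose value at $x$ is the product of the values of $\sigma$ on the cycle products of $x$. The cycles have length prime to $3$, so some cycle product has its $3$-part in $3C$. The extension therefore vanishes at $x$, a contradiction.
\end{proof}

\subsection{Arbitrary finite groups}
We use three further results.
\begin{enumerate}
\item[(a)] The subgroup $F^*(G)$ consists of the elements that induce inner automorphisms on all chief factors of $G$ \cite[Section~X.13]{HuppertBlackburn1982}.
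\item[(b)] If a finite group $H$ acts faithfully and irreducibly on a finite vector space and $h\in F(H)$ fixes a vector in every $H$-orbit, then $h^2=1$ \cite[Theorem~4.2]{INW1999}.
\item[(c)] Every nonabelian simple group $S$ has a nonprincipal irreducible character that extends to $\Aut(S)$ \cite[Theorems~2--4]{BCLP2007}.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $G$ be a finite group, let $x\in G$, and let $\ell$ be an odd prime. If $x_\ell\notin F^*(G)$, then there exists $\chi\in\Irr(G)$ such that
\[
 \chi(xf)=0\qquad\text{for every }f\in F(G).
\]
\end{theorem}

\begin{proof}
Let $G$ be a counterexample of least order, and put $u=x_\ell$. For $1\ne N\lhd G$, the image of $F(G)$ lies in $F(G/N)$, so minimality gives $uN\in F^*(G/N)$. By (a), the element $u$ fails to induce an inner automorphism on some chief factor of $G$. That factor cannot be $G$-isomorphic to a chief factor of a proper quotient. Hence it is a minimal normal subgroup $V$, and $G$ has no other minimal normal subgroup.

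Suppose first that $V$ is nonabelian. Then $F(G)=1$, so $x$ is nonvanishing. Let $\Omega$ be the set of simple factors of $V$, all isomorphic to $S$. We have $G\le\Aut(S)\wr\operatorname{Sym}(\Omega)$. Let $H$ be the image of $G$ in $\operatorname{Sym}(\Omega)$.

If $u$ acts trivially on $\Omega$, then some power of $u$ induces an outer automorphism of order $\ell$ on one factor. Take $\sigma\in\Irr(S)$ in the orbit given by Lemma~\ref{lem:outer}. Then $x$ fixes no $G$-conjugate of $\sigma\times\cdots\times\sigma$, a contradiction.

So $u$ acts nontrivially on $\Omega$. Let $\bar x$ be the image of $x$ in $H$, and consider
\[
 \Gamma=C_2\wr_\Omega H=B\rtimes H.
\]
The base group $B$ is self-centralizing, so $F^*(\Gamma)$ is a $2$-group. Since $|\Gamma|<|G|$, some $\chi_0\in\Irr(\Gamma)$ vanishes on $B\bar x$. This character is induced from $\lambda_\Delta\beta$, where $\Delta\subseteq\Omega$, the linear character $\lambda_\Delta$ of $BH_\Delta$ is the product of the signs in the coordinates in $\Delta$, and $\beta\in\Irr(H_\Delta)$. Thus
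\[
 0=\chi_0(b\bar x)=\sum_h\lambda_\Delta(hbh^{-1})\,\beta(h\bar xh^{-1})
 \qquad(b\in B),
\]
where $h$ runs over those right coset representatives of $H_\Delta$ in $H$ for which $h\bar xh^{-1}\in H_\Delta$. The functions $b\mapsto\lambda_\Delta(hbh^{-1})$ are distinct characters of $B$. By linear independence, $\beta$ vanishes on every $H$-conjugate of $\bar x$ in $H_\Delta$.

Take $\sigma\in\Irr(S)$ as in (c). Let $\theta\in\Irr(V)$ have components $\sigma$ on $\Delta$ and $1_S$ elsewhere. Its inertia group is $G_\Delta$, and tensor induction gives an extension $\hat\theta\in\Irr(G_\Delta)$. By Gallagher's theorem and the Clifford correspondence, $(\hat\theta\beta)^G$ is irreducible. It vanishes at $x$, again a contradiction.

Hence $V$ is an elementary abelian $p$-group. Since $F(G)$ centralizes $V$ and no irreducible character vanishes on $xF(G)$, the element $x$ fixes a member of every $G$-orbit on $\widehat V$. So does $u$. As $u$ has odd order and acts nontrivially on $V$, it follows from (b) that its image in $G/C_G(V)$ lies outside the Fitting subgroup.

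But $uV\in F^*(G/V)$. Therefore some component $L_1$ of $G/V$ acts nontrivially on $V$ and is not centralized by $u$. Let $L_1,\ldots,L_k$ be its conjugates, and define $N,K,M$ by \eqref{eq:setting}. Then
\[
 u\in M\setminus K,\qquad F(G)\le K,
\]
and $M/K$ is a nonabelian minimal normal subgroup of $G/K$ with trivial centralizer. The element $xK$ is nonvanishing in $G/K$. By Proposition~\ref{prop:socle}, we have $\ell=3$ and $M/K\cong A_n^k$ with $n$ exceptional, and every coordinate of every conjugate of $uK$ moves at most $3w(n)$ points. We are thus in the situation of Section~2.

Suppose that some module $W_{ij}$ in \eqref{eq:tensor} is neither trivial nor natural. Since $G$ permutes the $L_i$ transitively and $\Aut(A_n)=S_n$, for every $i$ there is such a $j$. For these pairs let $v_{ij}$ span a line given by Theorem~\ref{thm:line}, and choose the other $v_{ij}\ne0$ arbitrarily. By Lemma~\ref{lem:lines}, no conjugate of $u$ fixes the resulting $\lambda\in\widehat V$. This contradicts the fact that $u$ fixes a member of every orbit.

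Therefore every $W_{ij}$ is trivial or natural. Each $g\in xF(G)$ satisfies $g_3K=uK$, so $g_3\in M\setminus K$. The character given by Theorem~\ref{thm:natural} vanishes on $xF(G)$, which is the final contradiction.
\end{proof}

\begin{corollary}\label{cor:conjecture}
Let $x$ be a nonvanishing element of a finite group $G$. Then the image of $x$ in $G/F^*(G)$ is a $2$-element. In particular, if $x$ has odd order, then $x\in F^*(G)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, we have $x_\ell\in F^*(G)$ for every odd prime $\ell$.
\end{proof}

\begin{corollary}\label{cor:components}
Let $x$ be a nonvanishing element of a finite group $G$. Let $E_0$ be the product of the components of $G$ that cover an alternating group $A_n$ with $n$ exceptional. Then
\[
 x_3\in F(G)E_0,\qquad x_\ell\in F(G)\quad\text{for every prime }\ell\ge5.
\]
If $G$ has no such component, then the image of $x$ in $G/F(G)$ is a $2$-element.
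\end{corollary}

\begin{proof}
Let $\ell$ be odd, so that $x_\ell\in F^*(G)$. Suppose that $x_\ell$ does not centralize a component $L$, and let $E$ be the normal closure of $L$. Proposition~\ref{prop:socle}, applied to $G/C_G(E)$, shows that $\ell=3$ and $L\le E_0$. Since $F^*(G)/F(G)$ is the direct product of the simple quotients of the components, the assertions follow.
\end{proof}

The $3$-cycles of $A_7$ show that the factor $E_0$ in Corollary~\ref{cor:components} is needed. The examples of even order mentioned in the introduction show that Theorem~\ref{thm:main} fails for $\ell=2$. We do not determine how far from $F^*(G)$ the $2$-part of a nonvanishing element can lie.

\end{document}
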